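\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pty}{\operatorname{par}}
\newcommand{\cl}{\operatorname{cl}}

\title{On the Cutting-Plane Rank of Integer Programs\\ with Bounded Subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook, Gerards, Schrijver, and Tardos bounded the Chv\'atal rank of a linear system in terms of its dimension $n$ and its largest subdeterminant $\Delta$.
For $\Delta=1$ the dimension plays no role.
If the same held for every fixed $\Delta$, then integer programming with bounded subdeterminants would be in $\mathsf{NP}\cap\mathsf{coNP}$.

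We show that no bound in terms of $\Delta$ alone exists.
There are polytopes in the unit cube whose constraint matrix has all subdeterminants at most $3$ in absolute value and whose Chv\'atal rank is $\Omega(n/\log n)$.
The same rank is attained by bimodular systems.

For bimodular systems, much stronger cuts do not help either.
We construct instances of split rank $\Omega(\log n)$.
More generally, suppose that each round adds all inequalities that can be derived from the integrality of any $k$ integer linear forms.
After $t$ such rounds, our instances still have integrality gap $\Omega(\log n/(tk^3))$ for an objective with coefficients in $\{0,1\}$.
\end{abstract}

\section{Introduction}

An integer matrix is \emph{totally $\Delta$-modular} if all of its subdeterminants are at most $\Delta$ in absolute value.
A matrix with $n$ columns is \emph{$\Delta$-modular} if it has rank $n$ and this bound holds for its $n\times n$ subdeterminants; for $\Delta=2$ it is called \emph{bimodular}.
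We use the same terms for a system $Ax\le b$ with such a matrix and an integral right-hand side.
A central conjecture states that integer programs over these systems can be solved in polynomial time for every fixed $\Delta$.
Artmann, Weismantel, and Zenklusen~\cite{AWZ} proved it for $\Delta=2$.
It is open for all $\Delta\ge3$, and it is unclear which algorithmic paradigm could settle it~\cite{FGH}.

Cutting planes are an obvious candidate.
Unimodular systems need no cuts at all.
For several classical families beyond them, a single round of Chv\'atal--Gomory cuts yields the integer hull~\cite{EJ,GS}.
In general, Cook, Gerards, Schrijver, and Tardos~\cite{CGST} bounded the number of rounds by a function of $n$ and the largest subdeterminant $\Delta$.
In the same paper, they proved that optimal fractional and integral solutions can be found at distance at most $n\Delta$ from each other.
The dimension is conjectured to be superfluous in this proximity bound~\cite{PWW}, and the work of Veselov and Chirkov~\cite{VC} shows that bimodular polyhedra are indeed very close to their integer hulls.
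We study the corresponding question for the rank bound.\footnote{We have not seen this question stated as a conjecture in print, and we know of no earlier answer to it.}

\begin{mdframed}
\textbf{Dimension-Free Rank Question:}
Is there a function $f$ such that $f(\Delta)$ rounds of cutting planes produce the integer hull of every $\Delta$-modular system, or at least of every totally $\Delta$-modular system?
\end{mdframed}

A positive answer for Chv\'atal--Gomory cuts would give polynomial-size certificates of optimality for every fixed $\Delta$ (see~\cite[Chapter~23]{Sch}), and would thus place the decision problem in $\mathsf{NP}\cap\mathsf{coNP}$.

The known negative results on bimodular integer hulls do not decide the question.
These hulls can have exponential extension complexity~\cite{CWZ,JSY}, but so does the matching polytope~\cite{Rot}, which is reached after one round.
The closest earlier work is by N\"agele, N\"obel, and Zenklusen~\cite{NNZ}.
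They relate odd cycles to bipartite perfect matchings with a parity constraint, and obtain facets whose coefficients grow linearly in the number of vertices.
Growth of this order is still compatible with constant rank.
Their correspondence, in which every edge of an undirected graph is used in both directions, also appears in our bimodular instances.

\subsection{Closures and ranks}

For a convex set $P\subseteq\R^n$, let $P_I:=\conv(P\cap\Z^n)$.
If $a\in\Z^n$ and $a^\top x\le\delta$ is valid for $P$, then $a^\top x\le\lfloor\delta\rfloor$ is a \emph{Chv\'atal--Gomory cut}.
A \emph{split cut}~\cite{CKS} is an inequality that is valid for both $\{x\in P\colon \pi^\top x\le\pi_0\}$ and $\{x\in P\colon\pi^\top x\ge\pi_0+1\}$, for some $\pi\in\Z^n$ and $\pi_0\in\Z$.
One round adds all cuts of the given type.
The \emph{Chv\'atal rank} and the \emph{split rank} of $P$ are the numbers of rounds needed to reach $P_I$.

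A stronger operator is the \emph{$k$-dimensional lattice closure} (see~\cite{DGM}),
\[
\cl_k(P):=\bigcap_{\Pi\in\Z^{k\times n}}\conv\{x\in P\colon \Pi x\in\Z^k\}\enspace.
\]
We write $\cl_k^t(P)$ for its $t$-th iterate, with $\cl_k^0(P)=P$.
All of these sets are convex and contain $P_I$.
Every Chv\'atal--Gomory cut and every split cut for $P$ is valid for $\cl_1(P)$.
Every cut obtained from $k$ simultaneous splits, or from a lattice-free convex set in dimension $k$, is valid for $\cl_k(P)$.
As $\cl_k$ is monotone, lower bounds on its number of rounds apply to all of these families.

\subsection{Our results}

We answer the question in the negative.
Our first result does so for $\Delta=2$ and for lattice closures of any fixed dimension.
It also shows that a bounded number of rounds does not even give a constant-factor approximation.

\begin{theorem}\label{thm:lattice}
There is a constant $\gamma>0$ such that, for infinitely many $n$, there are a polytope $P\subseteq\R^n$ given by a bimodular system and a vector $c\in\{0,1\}^n$ with the following properties.
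\begin{enumerate}
\item[(i)] The set $P_I$ is nonempty, and $c^\top x\ge(\log n)/\gamma$ for all $x\in P_I$.
\item[(ii)] For all $k,t\in\Z_{\ge1}$, the set $\cl_k^t(P)$ contains a point $x$ with $c^\top x\le\gamma tk^3$.
\end{enumerate}
In particular, $P$ has split rank $\Omega(\log n)$.
\end{theorem}

Theorem~\ref{thm:lattice} only controls the $n\times n$ subdeterminants, whereas the bound of~\cite{CGST} refers to all of them.
Our second result treats this more restrictive setting for Chv\'atal--Gomory cuts, with an exponentially larger lower bound.

\begin{theorem}\label{thm:chvatal}
For infinitely many $n$, there is a polytope in $[0,1]^n$ that is given by a totally $3$-modular system and has Chv\'atal rank $\Omega(n/\log n)$.
For infinitely many $n$, there is also a polytope in $\R^n$ that is given by a bimodular system and has Chv\'atal rank $\Omega(n/\log n)$.
\end{theorem}

Thus, for Chv\'atal--Gomory cuts, both versions of the question have a negative answer.
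We do not determine whether totally $2$-modular systems have bounded Chv\'atal rank, or whether totally $\Delta$-modular systems have bounded split rank.
Our instances can all be solved in polynomial time, so they are no evidence against the conjecture itself.

\subsection{Organization of this paper}

Section~\ref{sec:overview} presents the construction for Theorem~\ref{thm:lattice} and derives the theorem from two lemmas.
These lemmas are proved in Appendix~\ref{sec:proofs}.
Section~\ref{sec:chvatal} proves Theorem~\ref{thm:chvatal} and can be read independently.

\section{An overview of the lower bound for lattice closures}\label{sec:overview}

Our integer programs ask for a smallest circulation with an odd number of arcs.
We take a graph that has large girth but is far from bipartite, as is customary for flow-cut gaps (see, e.g.,~\cite{GVY}).
Large girth makes every integral solution expensive.
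Distance from bipartiteness will let us adjust a cheap fractional solution to any $k$ integrality conditions, at a cost that depends only on $k$.

\subsection{The odd circulation polytope}

Let $q\equiv1\pmod{148}$ be a large prime, so that $q\equiv1\pmod4$ and $37$ is a square modulo $q$.
Lubotzky, Phillips, and Sarnak~\cite{LPS} construct a $38$-regular graph $G=(V,E)$ on $q(q^2-1)/2$ vertices with girth at least $2\log_{37}q$, all of whose adjacency eigenvalues are at least $-2\sqrt{37}$.
Hence $\sum_{uv\in E}s_us_v\ge-\sqrt{37}\,|V|$ for all $s\in\{\pm1\}^V$.
As $|E|=19|V|$, every $2$-coloring of $V$ leaves at least
\begin{equation}\label{eq:far}
\tfrac12\bigl(1-\sqrt{37}/19\bigr)|E|\ \ge\ |E|/3
\end{equation}
edges monochromatic.
Let $g$ be the length of a shortest odd cycle in $G$.

Replace every edge of $G$ by $K:=2|V|$ parallel copies, and let $F$ be the resulting edge set.
Let $\vec E$ and $\vec F$ contain both orientations $e^+,e^-$ of every edge $e$ in $E$ and $F$, respectively.
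For a vector $x$ indexed by $F$ or $\vec F$, we write $\bar x$ for the vector indexed by $E$ or $\vec E$ that is obtained by summing over parallel copies.
A \emph{circulation} is a nonnegative vector on the arcs that satisfies flow conservation at every vertex.
Define
\[
P:=\bigl\{(x,\eta)\in[0,1]^{\vec F}\times\R\colon x\text{ is a circulation},\ x(\vec F)-2\eta=1\bigr\}\enspace,
\]
with the objective $x(\vec F)$.
The number of variables is $n=2K|E|+1=O(|V|^2)$, so $g=\Omega(\log n)$.

\begin{observation}\label{obs:basic}
The system defining $P$ is bimodular, and the minimum of $x(\vec F)$ over $P_I$ equals $g$.
\end{observation}

\begin{proof}
Write every equation as two inequalities.
The matrix has full column rank.
The variable $\eta$ occurs only in two opposite rows, so a nonsingular $n\times n$ submatrix contains exactly one of them.
Expanding along the column of $\eta$ gives $\pm2$ times a subdeterminant of a totally unimodular matrix.

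An integral point of $P$ is a union of arc-disjoint directed cycles of odd total length.
One of these cycles is odd and therefore has length at least $g$.
Conversely, a shortest odd cycle gives an integral point of value $g$.
\end{proof}

Since $\eta$ is an affine function of $x$, we identify $(x,\eta)$ with $x$ from now on.
Then $P$ is the set of circulations in $[0,1]^{\vec F}$, and $P_I$ is the convex hull of the $0/1$ circulations with an odd number of arcs.

We also rewrite the integrality conditions in terms of $x$.
An integer linear form $\pi^\top x+\kappa\eta$ equals $(\rho^\top x-\kappa)/2$, where $\rho:=2\pi+\kappa\mathbf 1$.
Let $\mathcal R$ be the group of vectors $\rho\in\Z^{\vec F}$ whose entries all have the same parity, and denote this parity by $\pty(\rho)\in\{0,1\}$.

\begin{definition}[$L$-integrality]
Let $L$ be a subgroup of $\mathcal R$.
A vector $x\in\R^{\vec F}$ is \emph{$L$-integral} if $\rho^\top x\in\pty(\rho)+2\Z$ for all $\rho\in L$.
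\end{definition}

It suffices to check this condition on generators of $L$.
Consequently, requiring $k$ integer linear forms in $(x,\eta)$ to take integer values is the same as requiring $L$-integrality for a subgroup $L$ of rank at most $k$.

\subsection{Meeting few integrality conditions at small cost}

For $w\in\R^F_{\ge0}$, let $x^w$ be the circulation with $x^w(e^+)=x^w(e^-)=w(e)$ for all $e\in F$.
Conversely, the \emph{symmetric part} of a circulation $x$ is given by $x_\wedge(e):=\min\{x(e^+),x(e^-)\}$.

\begin{definition}[Surplus]
For $w\in\R^F_{\ge0}$, let $\beta(w)$ be the minimum weight of the monochromatic edges over all $2$-colorings of $V$.
The \emph{surplus} of $w$ is $\Phi(w):=\beta(w)-w(F)/6$.
\end{definition}

The surplus is positively homogeneous.
Removing weight decreases it by at most the amount removed, that is,
\begin{equation}\label{eq:lipschitz}
\Phi(w')\ \ge\ \Phi(w)-\|w-w'\|_1\qquad\text{whenever }0\le w'\le w\enspace.
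\end{equation}
The following lemma is the core of the proof.
Its bound depends neither on the size of the graph nor on the size of the coefficients in $L$.

\begin{lemma}\label{lem:adjust}
For every $k\in\Z_{\ge1}$ there is a positive number $\Lambda_k=O(k^3)$ with the following property.
Let $w\in\R^F_{\ge0}$ satisfy $\Phi(w)\ge\Lambda_k$, and let $L\subseteq\mathcal R$ be a subgroup of rank at most $k$.
Then there is an $L$-integral circulation $y\le x^w$ with $\|x^w-y\|_1\le\Lambda_k$.
\end{lemma}

Linear forms that do not vanish on many digons $\{e^+,e^-\}$ are adjusted by removing flow from digons.
The others are essentially antisymmetric.
If an antisymmetric form with odd coefficients could not be changed cheaply, it would be close to a difference of vertex potentials.
Rounding these potentials would give an almost proper $2$-coloring, contradicting the surplus.

\subsection{Surviving many rounds}

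Lemma~\ref{lem:adjust} provides an $L$-integral point below a given point $x$.
To write $x$ as a convex combination, we need a second point on the other side of $x$.
The parallel copies leave enough room to extend the segment through $x$ all the way into the integer hull.

\begin{lemma}\label{lem:absorb}
Let $z\in[0,\frac12]^{\vec F}$ be a circulation.
If there is a directed odd cycle $C\subseteq\vec E$ with $\bar z(a)\ge2$ for all $a\in C$, then $z\in P_I$.
\end{lemma}

We now follow the method of Chv\'atal, Cook, and Hartmann~\cite{CCH} and exhibit a sequence of point sets, each of which protects the next for one round.
Fix $k$ and let
\[
X_t:=\Bigl\{x\in\bigl[0,\tfrac1{4|E|}\bigr]^{\vec F}\colon x\text{ is a circulation},\ \Phi(x_\wedge)\ge t(\Lambda_k+1)\Bigr\}\enspace.
\]

\begin{lemma}\label{lem:survive}
For every $t\in\Z_{\ge0}$, we have $X_t\subseteq\cl_k^t(P)$.
\end{lemma}

\begin{proof}
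We use induction on $t$; the case $t=0$ is clear.
Let $t\ge1$ and $x\in X_t$, and let $L\subseteq\mathcal R$ have rank at most $k$.
We must write $x$ as a convex combination of $L$-integral points of $\cl_k^{t-1}(P)$.

Put $w:=x_\wedge$.
The edges $e\in E$ with $\bar w(e)<1/|E|$ have total weight less than $1$, while $\beta(w)\ge\Phi(w)\ge1$.
Hence the remaining edges contain an odd cycle $C$.
For every edge of $C$, remove a total weight of $1/|E|$ from its copies, and call the result $w'$.
By~\eqref{eq:lipschitz},
\[
\Phi(w')\ \ge\ t(\Lambda_k+1)-1\ \ge\ \Lambda_k\enspace.
\]
Lemma~\ref{lem:adjust} gives an $L$-integral circulation $y\le x^{w'}\le x$ with $\|x^{w'}-y\|_1\le\Lambda_k$.
Then $y_\wedge\le w'$ and $\|w'-y_\wedge\|_1\le\Lambda_k$.
So~\eqref{eq:lipschitz} shows that $y\in X_{t-1}\subseteq\cl_k^{t-1}(P)$.

Let $N:=2|E|$ and $z:=y+N(x-y)$.
This is a circulation with $z\le Nx\le\frac12$.
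On both orientations of every edge of $C$, we have $\bar x-\bar y\ge1/|E|$ and hence $\bar z\ge2$.
By Lemma~\ref{lem:absorb}, $z$ is a convex combination of integral points of $P$.
All of these are $L$-integral and lie in $\cl_k^{t-1}(P)$.
The claim follows from $x=(1-\frac1N)y+\frac1Nz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Observation~\ref{obs:basic} gives bimodularity and property~(i).
For~(ii), let $M:=6t(\Lambda_k+1)$.
We show that $\cl_k^t(P)$ contains a point of value at most $2M=O(tk^3)$.
If $2M\ge g$, a shortest odd cycle is such a point.

Otherwise, $4M\le2g\le2|V|=K$.
Let $w$ be the constant vector on $F$ with $w(F)=M$.
Its entries are $M/(K|E|)\le1/(4|E|)$.
By~\eqref{eq:far}, we have $\Phi(w)\ge M/3-M/6=t(\Lambda_k+1)$.
Thus $x^w\in X_t\subseteq\cl_k^t(P)$, and $x^w(\vec F)=2M$.
\end{proof}

\section{Totally 3-modular polytopes with large Chv\'atal rank}\label{sec:chvatal}

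We now prove Theorem~\ref{thm:chvatal}.
We use the standard fact that normal vectors grow slowly under Chv\'atal--Gomory cuts, which also underlies the small Chv\'atal rank of Bogart, Raymond, and Thomas~\cite{BRT}.

\begin{lemma}\label{lem:growth}
Let $Q=\{x\in\R^n\colon Ax\le b\}$ be a nonempty polytope, where $A$ and $b$ are integral and all entries of $A$ are at most $R$ in absolute value.
After one round of Chv\'atal--Gomory cuts, it is described by an integral system whose matrix has entries at most $nR$ in absolute value.
\end{lemma}

\begin{proof}
Let $a\in\Z^n$ and $\delta:=\max_{x\in Q}a^\top x$.
A basic optimal dual solution $\lambda\ge0$ has at most $n$ nonzero entries and satisfies $A^\top\lambda=a$ and $b^\top\lambda=\delta$.
The vector $a':=A^\top(\lambda-\lfloor\lambda\rfloor)$ is integral, and $\|a'\|_\infty\le nR$.
Adding $\lfloor\lambda\rfloor^\top Ax\le\lfloor\lambda\rfloor^\top b$ to the cut $a'^\top x\le\lfloor b^\top(\lambda-\lfloor\lambda\rfloor)\rfloor$ gives $a^\top x\le\lfloor\delta\rfloor$.
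So it suffices to add the strongest cut for each of the finitely many integral normals of maximum norm at most $nR$.
\end{proof}

Our polytope consists of circulations that pass through exactly one of three special arcs.
Each special arc comes with its own vertex potential, and arcs that are tight for two potentials impose linear equations between them.
This resembles Itai's encoding of linear equations by multicommodity flows~\cite{Ita}.

Let $m\ge1$.
We take a vertex set $U$ and a map $\varphi\colon U\to\Z^3$ as follows:
\[
\varphi(o)=(0,0,0),\quad\varphi(p_j)=(2^j,0,0),\quad\varphi(q_j)=(0,0,-2^j),\quad\varphi(r_j)=(2^j,0,-2^j)\enspace.
\]
Here $0\le j\le m$ for the vertices $p_j$, and $0\le j<m$ for $q_j$ and $r_j$.
We introduce the following arcs, called \emph{links}, for all $j$ for which both ends exist.
\[
\begin{array}{c|c|c}
\text{link }(u,v)&\varphi(v)-\varphi(u)&\text{type}\\\hline
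(o,q_j),\ (p_j,r_j)&(0,0,-2^j)&\{1,2\}\\
(p_j,o),\ (r_j,q_j)&(-2^j,0,0)&\{2,3\}\\
(q_j,p_j),\ (r_j,p_{j+1})&(2^j,0,2^j)&\{1,3\}
\end{array}
\]
The type of a link is the set of coordinates in which $\varphi(v)-\varphi(u)$ is largest.
For $i\in\{1,2,3\}$, add vertices $s_i,t_i$, the arc $e_i=(t_i,s_i)$, and the arcs $(s_i,v)$ and $(v,t_i)$ for all $v\in U$.
The resulting digraph has $n=24m+16$ arcs.
Let
\[
Q:=\{x\in[0,1]^n\colon x\text{ is a circulation},\ x(e_1)+x(e_2)+x(e_3)=1\}\enspace.
\]
A nonsingular submatrix of this system meets at most one of the two rows coming from the last equation.
All other rows form a totally unimodular matrix.
Expanding along the special row shows that the system is totally $3$-modular.

\begin{lemma}\label{lem:large}
Every system of integral inequalities describing $Q_I$ has a coefficient of absolute value at least $2^{m-2}$.
\end{lemma}

\begin{proof}
Define arc costs by $c(e_i)=0$, $c(s_i,v)=\varphi_i(v)$, $c(v,t_i)=-\varphi_i(v)$, and $c(u,v)=\max_i(\varphi_i(v)-\varphi_i(u))$ for every link $(u,v)$.
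An integral point $x\in Q$ uses exactly one arc $e_i$, and it sends no flow through $s_h$ or $t_h$ for $h\ne i$.
Extend $\varphi_i$ by zero to $s_i$ and $t_i$.
Every arc $(u,v)$ used by $x$ then costs at least $\varphi_i(v)-\varphi_i(u)$.
Hence $c^\top x\ge0$ is valid for $Q_I$.
Equality holds for all triangles $(s_i,v,t_i)$, and for all cycles $(s_i,u,v,t_i)$ in which $(u,v)$ is a link whose type contains $i$.
Call these cycles \emph{tight}.

For a vector $a$ on the arcs and $v\in U$, set $\alpha_i(v):=a(s_i,v)-a(s_i,o)$ and
\[
X_a(v):=\alpha_1(v)-\alpha_2(v)\enspace,\qquad Y_a(v):=\alpha_2(v)-\alpha_3(v)\enspace.
\]
By linear programming duality, $c$ is a linear combination of normal vectors of the given description whose inequalities hold with equality on all tight cycles.
We have $X_c(p_0)=1$, so one of these normal vectors $a$ satisfies $X_a(p_0)\ne0$.
By integrality, $|X_a(p_0)|\ge1$.

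Let $(u,v)$ be a link and let $i$ belong to its type.
Comparing the tight cycles $(s_i,u,v,t_i)$ and $(s_i,v,t_i)$ gives $a(u,v)=\alpha_i(v)-\alpha_i(u)$.
Consequently, links of type $\{1,2\}$ preserve $X_a$, links of type $\{2,3\}$ preserve $Y_a$, and links of type $\{1,3\}$ preserve $X_a+Y_a$.

The links at $o$ give $Y_a(p_j)=0$ and $X_a(q_j)=0$.
The link $(q_j,p_j)$ then gives $Y_a(q_j)=X_a(p_j)$.
The links $(p_j,r_j)$ and $(r_j,q_j)$ give $X_a(r_j)=Y_a(r_j)=X_a(p_j)$.
Finally, the link $(r_j,p_{j+1})$ gives $X_a(p_{j+1})=2X_a(p_j)$.
Thus $|X_a(p_m)|\ge2^m$, and $X_a(p_m)$ is a signed sum of four entries of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chvatal}]
If $Q$ has Chv\'atal rank $t$, then Lemmas~\ref{lem:growth} and~\ref{lem:large} give $n^t\ge2^{m-2}$.
Hence $t=\Omega(n/\log n)$.

For the second statement, replace the last equation of $Q$ by $x(e_1)+x(e_2)+x(e_3)-2\eta=1$ with a new variable $\eta$.
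As in Observation~\ref{obs:basic}, the new system is bimodular.
Its integral points have $\eta\in\{0,1\}$, so $Q_I\times\{0\}$ is the face of its integer hull defined by $\eta=0$.
Setting $\eta=0$ in a description of this hull gives a description of $Q_I$.
Its rank $t$ therefore satisfies $2(n+1)^t\ge2^{m-2}$.
\end{proof}

\appendix

\section{Deferred proofs from Section~\ref{sec:overview}}\label{sec:proofs}

\subsection{Changing an antisymmetric form with odd coefficients}

We start with the step in the proof of Lemma~\ref{lem:adjust} that uses the surplus.

\begin{lemma}\label{lem:odd}
Let $w\in\R^F_{\ge0}$ and $0<W\le\Phi(w)$.
Let $\rho\in\Z^{\vec F}$ have only odd entries, with $\rho(e^-)=-\rho(e^+)$ for all $e\in\supp(w)$.
Then there is a circulation $f\le x^w$ with $\rho^\top f=W$ and $\|f\|_1\le6W$.
\end{lemma}

\begin{proof}
Let $f^*$ maximize $\rho^\top f-\|f\|_1/6$ over all circulations $f\le x^w$.
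By linear programming duality, there is $p\in\R^V$ such that the optimal value equals
\[
\sum_{a=(u,v)\in\vec F}x^w(a)\cdot\max\bigl\{0,\ \rho(a)-\tfrac16-p(v)+p(u)\bigr\}\enspace.
\]
For $e\in F$ with $e^+=(u,v)$, let $d(e):=\rho(e^+)-p(v)+p(u)$.
By antisymmetry, the two arcs of $e$ contribute at least $w(e)(|d(e)|-\frac16)$ to this sum.

Choose $\theta\in[0,1)$ uniformly at random, and color each vertex $v$ by the parity of $\lfloor p(v)+\theta\rfloor$.
For $e^+=(u,v)$,
\[
\lfloor p(v)+\theta\rfloor-\lfloor p(u)+\theta\rfloor
=\rho(e^+)+\bigl(\lfloor p(u)+\theta-d(e)\rfloor-\lfloor p(u)+\theta\rfloor\bigr)\enspace.
\]
The term in parentheses is nonzero with probability $\min\{1,|d(e)|\}$, and $\rho(e^+)$ is odd.
So $e$ is monochromatic with probability at most $|d(e)|$, which gives $\beta(w)\le\sum_ew(e)|d(e)|$.
We conclude that
\[
\rho^\top f^*-\|f^*\|_1/6\ \ge\ \beta(w)-w(F)/6\ \ge\ W\enspace.
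\]
In particular, $\rho^\top f^*\ge W$ and $\|f^*\|_1\le6\rho^\top f^*$.
The circulation $f:=Wf^*/(\rho^\top f^*)$ is as required.
\end{proof}

\subsection{Meeting several integrality conditions at once}

To handle $k$ forms simultaneously, we use two results from the geometry of numbers.

\begin{theorem}[Flatness theorem, \cite{KL}]\label{thm:flat}
There is a constant $\gamma_0\ge1$ with the following property.
If a full-dimensional compact convex set $B\subseteq\R^r$ is disjoint from a translate of $\Z^r$, then $\max_{b,b'\in B}\mu^\top(b-b')\le\gamma_0r^2$ for some $\mu\in\Z^r\setminus\{0\}$.
\end{theorem}

\begin{theorem}[H{\aa}stad~\cite{Has}]\label{thm:hastad}
Let $\Gamma$ be a full-rank lattice in an $r$-dimensional Euclidean space, and let $\tau$ be a point at distance $d>0$ from $\Gamma$.
Then there is a nonzero linear form $\ell$, integral on $\Gamma$, such that $\tau$ has distance at least $d/(6r^2+1)$ from $\ell^{-1}(\Z)$.
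\end{theorem}

We need the second result in the following form.

\begin{lemma}\label{lem:coset}
Let $B=-B\subseteq\R^r$ be nonempty, compact, and convex, and let $\tau\in\Z^r$.
Suppose that $\max_{b\in B}\mu^\top b\ge7r^3$ for all $\mu\in\Z^r$ with $\mu^\top\tau$ odd.
Then $B$ contains a point of $\tau+2\Z^r$.
\end{lemma}

\begin{proof}
We may assume that $B$ is full-dimensional.
Otherwise, add a ball of radius $\varepsilon$ to $B$ and let $\varepsilon\to0$; this suffices because $\tau+2\Z^r$ is discrete.

By John's theorem, there is an ellipsoid $D$ centered at the origin with $D\subseteq B\subseteq\sqrt r\,D$.
Use the Euclidean norm whose unit ball is $D$, and let $\|\cdot\|_*$ be its dual norm.
If $B$ misses $\tau+2\Z^r$, then $\tau$ has distance more than $1$ from $2\Z^r$.
By Theorem~\ref{thm:hastad}, there is $\mu\in\Z^r\setminus\{0\}$ such that $\tau$ has distance more than $1/(6r^2+1)$ from $\{b\colon\mu^\top b\in2\Z\}$.
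Then $\mu^\top\tau$ is odd, and this distance equals $1/\|\mu\|_*$.
Therefore
\[
\max_{b\in B}\mu^\top b\ \le\ \sqrt r\,\|\mu\|_*\ <\ \sqrt r\,(6r^2+1)\ \le\ 7r^3\enspace,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adjust}]
Set
\[
T:=8\gamma_0k^2\enspace,\qquad W:=7k^3\enspace,\qquad\Lambda_k:=(2k+1)T+6W\enspace.
\]
For $\rho\in\mathcal R$, define $\sigma_\rho\in\Z^F$ by $\sigma_\rho(e):=(\rho(e^+)+\rho(e^-))/2$.
The map $\rho\mapsto\sigma_\rho$ is additive, and $\rho^\top x^h=2\sigma_\rho^\top h$ for all $h\in\R^F_{\ge0}$.
We proceed in three steps.

\emph{Step 1: Removing small supports.}
As long as some $\rho\in L$ satisfies $0<w(\supp(\sigma_\rho))<T$, set $w$ to zero on $\supp(\sigma_\rho)$.
Consider the subgroup
\[
L_0:=\{\rho\in L\colon\sigma_\rho(e)=0\text{ for all }e\in\supp(w)\}\enspace.
\]
It is the intersection of $L$ with a linear subspace, and it grows strictly in every iteration.
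Hence its rank increases every time, so there are at most $k$ iterations.
They remove a total weight of at most $kT$.

From now on, $w$ and $L_0$ denote the final weights and the final subgroup.
By~\eqref{eq:lipschitz} and the stopping rule,
\begin{equation}\label{eq:clean}
\Phi(w)\ge\Lambda_k-kT\ge2W\qquad\text{and}\qquad w(\supp(\sigma_\rho))\ge T\quad\text{for all }\rho\in L\setminus L_0\enspace.
\end{equation}
As $L/L_0$ is torsion-free, we can write $L=L_0\oplus L_1$.

\emph{Step 2: The forms in $L_0$.}
We find a circulation $f\le x^w/2$ with $\|f\|_1\le6W$ that is $L_0$-integral.
If $L_0=\{0\}$, take $f=0$.
Otherwise, let $\rho_1,\dots,\rho_r$ be a basis of $L_0$, let $\tau:=(\pty(\rho_i))_{i=1}^r$, and let
\[
B:=\bigl\{(\rho_i^\top f)_{i=1}^r\colon f\text{ is a circulation},\ f\le x^w/2,\ \|f\|_1\le6W\bigr\}\enspace.
\]
This set is compact and convex, and it contains the origin.
Every $\rho\in L_0$ is antisymmetric on $\supp(w)$, so reversing $f$ shows that $B=-B$.

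Let $\mu\in\Z^r$ be such that $\mu^\top\tau$ is odd.
Then $\rho:=\sum_i\mu_i\rho_i$ has only odd entries.
By~\eqref{eq:clean}, we have $\Phi(w/2)\ge W$.
Lemma~\ref{lem:odd}, applied to $w/2$ and $\rho$, gives $\max_{b\in B}\mu^\top b\ge W\ge7r^3$.
By Lemma~\ref{lem:coset}, $B$ meets $\tau+2\Z^r$, which yields the desired $f$.

\emph{Step 3: The forms in $L_1$.}
We find $h\in\R^F$ with $0\le h\le w/2$ and $h(F)\le T/4$ such that
\[
y:=x^w-f-x^h
\]
is $L_1$-integral.
If $L_1=\{0\}$, take $h=0$.
Otherwise, let $\rho'_1,\dots,\rho'_s$ be a basis of $L_1$, and let
\[
B':=\bigl\{(\sigma_{\rho'_i}^\top h)_{i=1}^s\colon0\le h\le w/2,\ h(F)\le T/4\bigr\}\enspace.
\]
Since $\rho^\top y=\rho^\top(x^w-f)-2\sigma_\rho^\top h$, we need $B'$ to meet a certain translate of $\Z^s$.

Let $\mu\in\Z^s\setminus\{0\}$ and $\rho:=\sum_i\mu_i\rho'_i$.
Then $\rho\notin L_0$.
By~\eqref{eq:clean}, there is a set $S\subseteq F$ with $w(S)\ge T/2$ on which $\sigma_\rho$ is nonzero and has constant sign.
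Let $h$ equal $\frac{T}{4w(S)}w$ on $S$ and zero elsewhere.
This vector satisfies the constraints in the definition of $B'$, and $|\sigma_\rho^\top h|\ge T/4$ because $\sigma_\rho$ is integral.
As $0\in B'$, the width of $B'$ in direction $\mu$ is at least $T/4>\gamma_0s^2$.

The linear span of $B'$ is generated by the integral vectors $(\sigma_{\rho'_i}(e))_{i=1}^s$ for $e\in\supp(w)$.
We have just seen that no nonzero integral vector is orthogonal to it, so $B'$ is full-dimensional.
By Theorem~\ref{thm:flat}, $B'$ meets every translate of $\Z^s$.
This yields the desired $h$.

\emph{Conclusion.}
Both $f$ and $x^h$ are at most $x^w/2$, so $y$ is a circulation with $y\le x^w$.
For $\rho\in L_0$, we have $\rho^\top x^w=\rho^\top x^h=0$ and hence $\rho^\top y=-\rho^\top f\in\pty(\rho)+2\Z$.
Together with Step~3, this shows that $y$ is $L$-integral.
The $\ell_1$-distance from $y$ to the circulation we started with is at most $2kT+6W+T/2\le\Lambda_k$.
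\end{proof}

\subsection{Membership in the integer hull}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We first round the aggregated circulation $\bar z$ and then distribute the result over the parallel copies.

By total unimodularity, there is a random integral circulation $\xi$ on $\vec E$ with mean $\bar z$ and $\lfloor\bar z\rfloor\le\xi\le\lceil\bar z\rceil$.
If $\xi(\vec E)$ is odd, let $\xi':=\xi$.
Otherwise, let $\xi':=\xi\pm\chi^C$ with an independent uniform sign, where $\chi^C$ is the incidence vector of $C$.
As $\xi\ge2$ on $C$, the vector $\xi'$ is nonnegative.
Thus $\xi'$ is an integral circulation with odd total value and mean $\bar z$.

For $a\in\vec E$, let $z^a\in[0,\frac12]^K$ be the restriction of $z$ to the copies of $a$.
For every possible value $j$ of $\xi'(a)$, we choose $z^{a,j}\in[0,1]^K$ with coordinate sum $j$, such that $z^{a,\xi'(a)}$ has mean $z^a$.
\begin{itemize}
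\item If $a\in C$, let $z^{a,j}:=jz^a/\bar z(a)$.
Its entries are at most $1$ because $j\le\bar z(a)+2\le2\bar z(a)$.
\item If $a\notin C$ and $\bar z(a)$ is an integer, then $j=\bar z(a)$, and we take $z^{a,j}:=z^a$.
\item If $a\notin C$ and $\bar z(a)$ is not an integer, consider the points of $[0,1]^K$ with coordinate sum between $\lfloor\bar z(a)\rfloor$ and $\lceil\bar z(a)\rceil$.
They form an integral polytope.
So $z^a$ is a convex combination of two points of $[0,1]^K$ with these two sums, and we take these as the vectors $z^{a,j}$.
The coefficients of this combination are determined by $\bar z(a)$, and hence equal the probabilities of the two values of $\xi'(a)$.
\end{itemize}
Consequently, $z$ is the mean of a random vector $z'\in[0,1]^{\vec F}$ with $\bar z'=\xi'$.
For every outcome of $\xi'$, the polytope $\{x\in[0,1]^{\vec F}\colon\bar x=\xi'\}$ is a product of hypersimplices and therefore integral.
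Its vertices are $0/1$ circulations with an odd number of arcs.
Hence $z'\in P_I$ for every outcome, and so $z\in P_I$.
\end{proof}

\end{document}
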